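\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{question}[theorem]{Question}
\newtheorem{claim}{Claim}[section]
\numberwithin{equation}{section}

\title{\Large\bf The multichromatic numbers of Schrijver graphs and Kneser graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Schrijver graph $SG(n,k)$ is a subgraph of the Kneser graph $KG(n,k)$ with the same chromatic number, the same fractional chromatic number, and the same $b$-fold chromatic number $\chi_b$ for every $b\le k$. We show that this agreement does not extend to all $b$. Stahl conjectured that $\chi_{qk+m}(KG(n,k))=qn+2m+d$, where $d=n-2k$ and $1\le m\le k$. We prove that $\chi_{qk+m}(SG(n,k))\le qn+2m+d-1$ whenever $d\ge2$, $q\ge1$ and $n\ge 12d^3(2m+d-1)$. Hence Stahl's formula holds for all Schrijver graphs with a given $d$ if and only if $d\le1$, and for each $d\ge 2$ and large $k$ it fails already at $b=k+1$. For $n=2k+2$, $q\ge1$ and $\sqrt k\le m\le k/150$, we determine both numbers: $\chi_{qk+m}(SG(n,k))=qn+2m+1$ and $\chi_{qk+m}(KG(n,k))=qn+2m+2$.
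\end{abstract}

\section{Introduction}

Let $G$ be a graph and let $[N]=\{1,2,\ldots,N\}$. A \emph{set colouring} of $G$ with $N$ colours gives each vertex $v$ a set $\phi(v)\subseteq[N]$ so that adjacent vertices get disjoint sets. It is a \emph{$b$-fold colouring} if every $\phi(v)$ has size $b$. The \emph{$b$-fold chromatic number} $\chi_b(G)$ is the smallest number of colours in a $b$-fold colouring of $G$. The numbers $\chi_1(G),\chi_2(G),\ldots$ are the \emph{multichromatic numbers} of $G$. The first of them is the chromatic number, and $\inf_b\chi_b(G)/b$ is the fractional chromatic number.

Assume $n\ge2k\ge2$. The \emph{Kneser graph} $KG(n,k)$ has the $k$-subsets of $[n]$ as vertices, two of them being adjacent if they are disjoint. A subset of $[n]$ is \emph{stable} if it contains none of the pairs $\{1,2\},\{2,3\},\ldots,\{n,1\}$. The \emph{Schrijver graph} $SG(n,k)$ is the subgraph of $KG(n,k)$ induced by the stable $k$-sets. Throughout the paper we write
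\[
n=2k+d \qquad\text{and}\qquad b=qk+m,\quad\text{where } q\ge0 \text{ and } 1\le m\le k .
\]

Stahl \cite{Stahl1976} proved in 1976 that
\begin{equation}\label{eq-upper}
\chi_b(KG(n,k))\le qn+2m+d ,
\end{equation}
and conjectured that this bound is always attained.

\begin{conjecture}[Stahl \cite{Stahl1976}]\label{conj-stahl}
For all $n$, $k$ and $b$, $\chi_b(KG(n,k))=qn+2m+d$.
\end{conjecture}

The case $b=1$ is Lov\'asz's theorem \cite{Lovasz1978}, and the cases $b\le k$ follow from it. The conjecture is also known when $d\le1$ \cite{Stahl1976}, when $k\le3$ \cite{Stahl1998}, when $(n,k)=(10,4)$ \cite{KMMOZ2013}, and when $(k-m)d\le k$ \cite{Osztenyi2020,HX2024}.

Several of these lower bounds use only the stable sets. Schrijver \cite{Schrijver1978} proved that $SG(n,k)$ has chromatic number $d+2$. Since $\chi_{b+1}(G)\ge\chi_b(G)+2$ for every graph $G$ with an edge \cite{Stahl1976}, the two graphs have the same $b$-fold chromatic number for all $b\le k$; see Chen \cite{Chen2015} for a more general result. Talbot \cite{Talbot2003} proved that an independent set of $SG(n,k)$ contains at most a fraction $k/n$ of the vertices. Therefore
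\begin{equation}\label{eq-lower}
\chi_b(SG(n,k))\ge\frac{bn}{k}=qn+2m+\frac{md}{k}.
\end{equation}
So the two graphs have the same fractional chromatic number (see also \cite{GS2022b}). By (\ref{eq-upper}) and (\ref{eq-lower}), they have the same $b$-fold chromatic number whenever $(k-m)d<k$. These results lead to the following question.

\begin{question}\label{q-main}
Is $\chi_b(SG(n,k))=\chi_b(KG(n,k))$ for all $n$, $k$ and $b$? Does Stahl's formula hold for Schrijver graphs?
\end{question}

We know of no printed statement of Question \ref{q-main} and of no earlier answer to it. This paper answers both parts in the negative. Conjecture \ref{conj-stahl} itself is not settled here. Our results show that a proof of it has to use sets that are not stable, in contrast to Lov\'asz's theorem.

Section \ref{sec-basic} contains two lemmas on set colourings. In Section \ref{sec-construct}, we combine them to show that $\chi_b(SG(n,k))\le qn+2m+d-1$ if $d\ge2$, $q\ge1$ and $n\ge12d^3(2m+d-1)$. This answers the second part of Question \ref{q-main}. The first part needs a lower bound for Kneser graphs in the same range, which the results quoted above do not give. In Section \ref{sec-relation}, we prove such a bound for $d=2$, and conclude that $\chi_b(SG(2k+2,k))<\chi_b(KG(2k+2,k))$ whenever $q\ge1$ and $\sqrt k\le m\le k/150$. Section \ref{sec-open} lists some remaining questions.

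\section{Basic lemmas}
\label{sec-basic}

For a statement $P$, let $\mathbf 1[P]$ be $1$ if $P$ holds and $0$ otherwise.

Our first lemma builds a set colouring from functions that are almost negated along every edge. It is similar in spirit to the use of wide colourings in \cite{ST2006,GS2022a}.

Let $c$ and $s$ be positive integers, and let $z_1,\ldots,z_t$ be integer-valued functions on $V(G)$ such that
\begin{equation}\label{eq-odd}
|z_j(u)+z_j(v)|\le c\qquad\text{for every edge $uv$ and every $j\in[t]$.}
\end{equation}
For a colour $i\in[s]$, an index $j\in[t]$ and a vertex $v$, we say that
\begin{itemize}
\item $j$ \emph{accepts} $i$ at $v$ if $(-1)^iz_j(v)>ic$;
\item $j$ \emph{rejects} $i$ at $v$ if $(-1)^iz_j(v)<-(i-1)c$;
\item $j$ \emph{decides} $i$ at $v$ if it accepts or rejects $i$ at $v$.
\end{itemize}
An index cannot both accept and reject the same colour at the same vertex.

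\begin{lemma}\label{lem-decide}
Assume that at every vertex $v$ some index decides $s$, and let $J(v)$ be the least such index. Then $G$ has a set colouring $\phi$ with $s$ colours such that the following hold for every vertex $v$.
\begin{enumerate}
\item[(1)] $2|\phi(v)|\ge s-J(v)+\mathbf 1[J(v)\text{ accepts $s$ at $v$}]$.
\item[(2)] If $z_1(v)<-sc$, then $|\phi(v)|\ge\lceil s/2\rceil$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $1\le i<s$. By the definitions, an index that rejects $i+1$ at $v$ accepts $i$ at $v$, and an index that accepts $i+1$ at $v$ rejects $i$ at $v$. So every colour $i\in[s]$ is decided at $v$ by some index. Let $j_i(v)$ be the least one. Then
\begin{equation}\label{eq-mono}
1\le j_1(v)\le j_2(v)\le\cdots\le j_s(v)=J(v).
\end{equation}
Let $\phi(v)$ be the set of colours $i$ such that $j_i(v)$ accepts $i$ at $v$.

Suppose $uv$ is an edge and $i\in\phi(u)\cap\phi(v)$. We may assume that $j=j_i(u)\le j_i(v)$. By (\ref{eq-odd}),
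\[
(-1)^iz_j(v)\le c-(-1)^iz_j(u)<-(i-1)c .
\]
So $j$ rejects $i$ at $v$. Hence $j_i(v)=j$ and $i\notin\phi(v)$, a contradiction. Thus $\phi$ is a set colouring.

Fix $v$, and call $i\in[s-1]$ a \emph{gap} if neither $i$ nor $i+1$ belongs to $\phi(v)$. If $i$ is a gap, then $j_{i+1}(v)$ rejects $i+1$ and hence accepts $i$, while $j_i(v)$ rejects $i$. So $j_i(v)\ne j_{i+1}(v)$. By (\ref{eq-mono}), there are at most $J(v)-1$ gaps. Therefore at least $s-J(v)$ of the pairs $\{i,i+1\}$, $i\in[s-1]$, meet $\phi(v)$. Each colour lies in at most two of these pairs, and $s$ lies in at most one. This proves (1).

If $z_1(v)<-sc$, then the index $1$ accepts every odd colour at $v$. This proves (2).
\end{proof}

The graph $SG(n,k)$ has an obvious $k$-fold colouring with $n$ colours, in which each vertex is coloured by its own elements. The next lemma modifies this colouring so that one family of vertices gains a colour and another family loses one.

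\begin{lemma}\label{lem-shift}
Let $a$ and $T$ be positive integers with $a+T\le n$, and let $\mathcal B_0$ be a family of vertices of $SG(n,k)$, each of which contains $a$. For $r=1,\ldots,T$, let $\mathcal B_r$ be the family of vertices that contain $a+r$ and have a neighbour in $\mathcal B_{r-1}$. Then $SG(n,k)$ has a set colouring with $n$ colours in which each vertex $A$ gets exactly
\[
k+\mathbf 1[A\in\mathcal B_0]-\mathbf 1[A\in\mathcal B_T]
\]
colours.
\end{lemma}

\begin{proof}
Let $\mathcal S_i$ be the family of vertices containing $i$. For $i\notin\{a+1,\ldots,a+T\}$, give the colour $i$ to the members of $\mathcal S_i$. For $r=1,\ldots,T$, give the colour $a+r$ to the members of
\[
\mathcal C_r=(\mathcal S_{a+r}\setminus\mathcal B_r)\cup\mathcal B_{r-1}.
\]
The families $\mathcal S_{a+r}$ and $\mathcal B_{r-1}\subseteq\mathcal S_{a+r-1}$ are independent. By the definition of $\mathcal B_r$, no edge joins $\mathcal S_{a+r}\setminus\mathcal B_r$ to $\mathcal B_{r-1}$. So $\mathcal C_r$ is independent.

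A stable set cannot contain both $a+r-1$ and $a+r$, so $\mathcal B_{r-1}\cap\mathcal S_{a+r}=\emptyset$. As $\mathcal B_r\subseteq\mathcal S_{a+r}$, we have
\[
\mathbf 1[A\in\mathcal C_r]=\mathbf 1[a+r\in A]+\mathbf 1[A\in\mathcal B_{r-1}]-\mathbf 1[A\in\mathcal B_r].
\]
Summing over all colours gives the stated count.
\end{proof}

\section{Constructing colourings of $SG(n,k)$ below Stahl's bound}
\label{sec-construct}

We use Lemma \ref{lem-decide} to colour $SG(n,k)$ with $2m+d-1$ colours so that most vertices get at least $m$ colours and the others get $m-1$. Lemma \ref{lem-shift}, applied with $n$ further colours, then moves this shortage to vertices that have a colour to spare.

\begin{theorem}\label{thm-main}
Let $n=2k+d$, where $d\ge2$. If $q$ and $m$ are positive integers and $n\ge12d^3(2m+d-1)$, then
\[
\chi_{qk+m}(SG(n,k))\le qn+2m+d-1 .
\]
\end{theorem}

\begin{proof}
With $n$ new colours we can always give $k$ more colours to every vertex. So it suffices to treat $q=1$.

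Let $s=2m+d-1$ and $L=4d^2s$. Then $s\ge 2m+1\ge3$, and $2(d+1)L\le12d^3s\le n$. Consider the following pairwise disjoint intervals of $[n]$, each with $2L$ elements:
\[
I_j=\{2jL+1,\ldots,2(j+1)L\}\quad(j=1,\ldots,d),\qquad I_{d+1}=\{1,\ldots,2L\}.
\]
Note that $I_{d+1}$ lies immediately to the left of $I_1$. For a vertex $A$ and $j\in[d+1]$, let
\[
z_j(A)=\sum_{i\in A\cap I_j}(-1)^i .
\]
If $A$ and $B$ are adjacent, then exactly $d$ elements of $[n]$ lie outside $A\cup B$. Since $\sum_{i\in I_j}(-1)^i=0$, it follows that
\begin{equation}\label{eq-z}
|z_j(A)+z_j(B)|\le d .
\end{equation}

Call a vertex $A$ \emph{central} if $|z_j(A)|<L$ for every $j\in[d]$.

\begin{claim}\label{claim-central}
If $A$ is central, then there is an integer $p=p(A)$ with $2L<p<4L$ such that
\begin{equation}\label{eq-shape}
A\cap[4L]=\{i\in[4L]: i\le p-1,\ i\not\equiv p\}\cup\{i\in[4L]: i\ge p+2,\ i\equiv p\},
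\end{equation}
where the congruences are modulo $2$. Moreover,
\[
z_{d+1}(A)=(-1)^{p-1}L\qquad\text{and}\qquad z_1(A)=(-1)^{p-1}(p-3L).
\]
\end{claim}

\begin{proof}
Consider the $n$ pairs $\{1,2\},\{2,3\},\ldots,\{n,1\}$, and call such a pair \emph{empty} if it is disjoint from $A$. Each element of $A$ lies in two pairs, and no pair contains two elements of $A$. So exactly $n-2k=d$ pairs are empty.

If $I_j$ contains no empty pair, then $A\cap I_j$ consists of all the odd or all the even elements of $I_j$, and $|z_j(A)|=L$. As $A$ is central, each of $I_1,\ldots,I_d$ contains an empty pair. These are all the empty pairs. Let $\{p,p+1\}$ be the one in $I_1$. Every other pair $\{i,i+1\}$ with $1\le i<4L$ contains exactly one element of $A$. This gives (\ref{eq-shape}) and the value of $z_{d+1}(A)$.

The set $A\cap I_1$ has $\lfloor (p-2L)/2\rfloor$ elements smaller than $p$, and $\lfloor(4L-p)/2\rfloor$ elements larger than $p$. The difference of these two numbers is $p-3L$, which gives the value of $z_1(A)$.
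\end{proof}

We apply Lemma \ref{lem-decide} with $c=d$ and $t=d+1$. If no index $j\le d$ decides $s$ at $A$, then $|z_j(A)|\le sd<L$ for all $j\le d$. In that case $A$ is central and $|z_{d+1}(A)|=L>sd$, so $d+1$ decides $s$ at $A$. Thus the hypothesis of the lemma holds. Let $\phi$ be the resulting set colouring with $s$ colours.

Part (1) of the lemma gives $2|\phi(A)|\ge s-(d+1)=2m-2$ for every $A$. Let
\[
\mathcal B_0=\{A: |\phi(A)|=m-1\}.
\]
Every vertex outside $\mathcal B_0$ has at least $m$ colours. If $A\in\mathcal B_0$, then part (1) forces $J(A)=d+1$, and $d+1$ rejects $s$ at $A$. Hence
\begin{equation}\label{eq-B0}
|z_j(A)|\le sd\ \text{ for all } j\in[d],\qquad\text{and}\qquad z_{d+1}(A)=(-1)^{s-1}L .
\end{equation}

Choose $a\in\{3L-sd-2,\ 3L-sd-1\}$ with $a\equiv s-1 \pmod 2$. If $A\in\mathcal B_0$, then (\ref{eq-B0}) and Claim \ref{claim-central} show that $p(A)\equiv s\pmod 2$ and $p(A)\ge3L-sd$. So $a\in A$ by (\ref{eq-shape}).

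Let $e$ be the odd member of $\{3L+sd,\ 3L+sd+1\}$, and let $T=e-a$. Then $1\le a<e\le4L\le n$ and $T\le2sd+3$. Define $\mathcal B_1,\ldots,\mathcal B_T$ as in Lemma \ref{lem-shift}.

\begin{claim}\label{claim-spare}
If $A\in\mathcal B_T$, then $|\phi(A)|\ge m+1$.
\end{claim}

\begin{proof}
By (\ref{eq-z}) and (\ref{eq-B0}), every $B\in\mathcal B_r$, $0\le r\le T$, satisfies
\[
|z_j(B)|\le sd+rd\le sd+2sd^2+3d\le3sd^2<L\qquad\text{for all } j\in[d].
\]
Here we used $d\ge2$ and $s\ge3$. So all these vertices are central, and $z_{d+1}(B)=\pm L$. As $d<2L$, inequality (\ref{eq-z}) shows that $z_{d+1}$ takes opposite values on adjacent central vertices. Its value on $\mathcal B_0$ is $(-1)^aL$. By induction, its value on $\mathcal B_r$ is $(-1)^{a+r}L$.

Now let $A\in\mathcal B_T$. Then $z_{d+1}(A)=(-1)^eL=-L$, so $p=p(A)$ is even. The odd number $e$ belongs to $A\cap[4L]$, so $e\le p-1$ by (\ref{eq-shape}). Therefore
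\[
z_1(A)=-(p-3L)\le-(sd+1).
\]
By part (2) of Lemma \ref{lem-decide}, $|\phi(A)|\ge\lceil s/2\rceil\ge m+1$.
\end{proof}

Take $\phi$ together with the colouring of Lemma \ref{lem-shift}, on disjoint sets of colours. This is a set colouring with $n+s$ colours, in which a vertex $A$ gets
\[
|\phi(A)|+k+\mathbf 1[A\in\mathcal B_0]-\mathbf 1[A\in\mathcal B_T]
\]
colours. By the definition of $\mathcal B_0$ and Claim \ref{claim-spare}, this number is always at least $k+m$. Deleting surplus colours leaves a $(k+m)$-fold colouring with $n+2m+d-1$ colours.
\end{proof}

\begin{corollary}\label{cor-formula}
Let $d\ge0$ be fixed. The formula $\chi_b(SG(n,k))=qn+2m+d$ holds for all $k$ and $b$ if and only if $d\le1$. If $d\ge2$ and $k\ge6d^3(d+1)$, then it fails for $b=k+1$.
\end{corollary}

\begin{proof}
For $d\le1$, the formula follows from (\ref{eq-upper}) and (\ref{eq-lower}). For $d\ge2$, apply Theorem \ref{thm-main} with $q=m=1$.
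\end{proof}

Since the formula holds for all $b\le k$, the value $b=k+1$ is the smallest at which it can fail. When $d=2$, the bound in Theorem \ref{thm-main} is exact.

\begin{corollary}\label{cor-d2}
If $n=2k+2$, $q\ge1$ and $1\le m\le k/150$, then
\[
\chi_{qk+m}(SG(n,k))=qn+2m+1 .
\]
\end{corollary}

\begin{proof}
We have $n\ge300m\ge96(2m+1)$, so Theorem \ref{thm-main} gives the upper bound. By (\ref{eq-lower}), $\chi_{qk+m}(SG(n,k))>qn+2m$.
\end{proof}

\section{Relation between $\chi_b(SG(n,k))$ and $\chi_b(KG(n,k))$}
\label{sec-relation}

For $d=2$ and large $k$, the cases of Conjecture \ref{conj-stahl} with $q\ge1$ quoted in the introduction all have $m\ge k/2$. To compare the two graphs, we need the conjecture for some values $m\le k/150$.

Hollom \cite{Hollom2026} proved that every $2$-colouring of the edges of the $h$-dimensional hypercube admits a geodesic between antipodal vertices with $O(\sqrt h)$ colour changes. The next lemma is an analogue for colourings of the $h$-subsets of $[2h]$. The proof adapts his argument, which starts at a random vertex and compares the proportions of red steps leading towards the start and away from it. We write $\overline M$ for the complement of $M$ in $[2h]$.

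\begin{lemma}\label{lem-path}
Suppose each $h$-subset of $[2h]$ is coloured red or blue. Then there are $h$-sets $M_0,M_1,\ldots,M_h$ such that $M_h=\overline{M_0}$, $|M_j\cap M_{j+1}|=h-1$ for $0\le j<h$, and $M_j$ and $M_{j+1}$ have different colours for at most $2\sqrt h-1$ values of $j$.
\end{lemma}

\begin{proof}
Fix an $h$-set $X$, and let $\mathcal L_j$ be the family of $h$-sets $M$ with $|M\setminus X|=j$. Thus $\mathcal L_0=\{X\}$ and $\mathcal L_h=\{\overline X\}$.

Let $0\le j<h$. Choose $A$ uniformly among the $(h-1)$-sets with $|A\setminus X|=j$. Its complement is the disjoint union of $P=X\setminus A$, of size $j+1$, and $Q=\overline X\setminus A$, of size $h-j$. Let $\alpha_j$ be the proportion of elements $x\in P$ for which $A\cup\{x\}$ is red, and let $\beta_j$ be the corresponding proportion in $Q$.

Given $A$, we can choose $x\in P$ and $y\in Q$, each uniformly distributed, so that $A\cup\{x\}$ and $A\cup\{y\}$ have different colours with probability $|\alpha_j-\beta_j|$. The set $A\cup\{x\}$ is uniform on $\mathcal L_j$, and $A\cup\{y\}$ is uniform on $\mathcal L_{j+1}$. This defines a coupling of the uniform distributions on $\mathcal L_j$ and $\mathcal L_{j+1}$.

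Start with $M_0=X$, and choose $M_{j+1}$ according to this coupling conditioned on $M_j$. By induction, each $M_j$ is uniform on $\mathcal L_j$. Consecutive sets share $h-1$ elements, $M_h=\overline X$, and the expected number of colour changes is $\sum_{j=0}^{h-1}\mathbb E|\alpha_j-\beta_j|$.

Now let $X$ be uniformly random as well. Given $A$, the set $P$ is a uniformly random $(j+1)$-subset of $\overline A$, and $Q$ is a uniformly random $(h-j)$-subset of $\overline A$. So $\alpha_j$ and $\beta_j$ have the same conditional mean. As they are proportions in samples drawn without replacement, their conditional variances are at most $\frac1{4(j+1)}$ and $\frac1{4(h-j)}$. Therefore
\[
\sum_{j=0}^{h-1}\mathbb E|\alpha_j-\beta_j|\le\sum_{j=0}^{h-1}\left(\frac1{2\sqrt{j+1}}+\frac1{2\sqrt{h-j}}\right)=\sum_{i=1}^h\frac1{\sqrt i}\le2\sqrt h-1 .
\]
Some outcome has at most this many colour changes.
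\end{proof}

\begin{proposition}\label{prop-kneser}
If $n=2k+2$, $q\ge0$ and $\sqrt k\le m\le k$, then
\[
\chi_{qk+m}(KG(n,k))=qn+2m+2 .
\]
\end{proposition}

\begin{proof}
The upper bound is (\ref{eq-upper}). Let $b=qk+m$, and suppose that $\phi$ is a $b$-fold colouring of $KG(n,k)$ with $N=qn+2m+1=2b+2q+1$ colours.

For a $(k+1)$-subset $M$ of $[n]$, let $U(M)$ be the union of $\phi(A)$ over all $k$-subsets $A$ of $M$. The sets $U(M)$ and $U(\overline M)$ are disjoint, so one of them has size at most $b+q$. From each complementary pair, choose one set $M$ with $|U(M)|\le b+q$. Call $M$ red and $\overline M$ blue, and let
\[
\Psi(M)=U(M),\qquad \Psi(\overline M)=[N]\setminus U(M).
\]
Then every $(k+1)$-set $M$ satisfies $U(M)\subseteq\Psi(M)$ and $\Psi(\overline M)=[N]\setminus\Psi(M)$.

Let $M$ and $M'$ be $(k+1)$-sets with $|M\cap M'|=k$. Both $\Psi(M)$ and $\Psi(M')$ contain $\phi(M\cap M')$, and both are disjoint from $\phi(\overline M\cap\overline{M'})$. Hence their symmetric difference satisfies
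\[
|\Psi(M)\mathbin{\triangle}\Psi(M')|\le N-2b=2q+1 .
\]
If $M$ and $M'$ are both red, then each of $\Psi(M)$ and $\Psi(M')$ has at most $q$ colours outside $\phi(M\cap M')$, and the bound improves to $2q$. The same holds if both are blue, by passing to complements.

Let $M_0,\ldots,M_{k+1}$ be given by Lemma \ref{lem-path} with $h=k+1$. Since $M_{k+1}=\overline{M_0}$,
\[
N=|\Psi(M_0)\mathbin{\triangle}\Psi(M_{k+1})|\le2q(k+1)+2\sqrt{k+1}-1=qn+2\sqrt{k+1}-1 .
\]
Thus $m+1\le\sqrt{k+1}<\sqrt k+1$, contrary to $m\ge\sqrt k$.
\end{proof}

Corollary \ref{cor-d2} and Proposition \ref{prop-kneser} together answer the first part of Question \ref{q-main}.

\begin{theorem}\label{thm-separate}
If $b=qk+m$, where $q\ge1$ and $\sqrt k\le m\le k/150$, then
\[
\chi_b(SG(2k+2,k))=\chi_b(KG(2k+2,k))-1 .
\]
In particular, the set of integers $b$ for which the two graphs have different $b$-fold chromatic numbers has lower density at least $\frac1{150}-o(1)$ as $k\to\infty$.
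\end{theorem}

\section{Open problems}
\label{sec-open}

Theorem \ref{thm-main} saves one colour on Stahl's formula, while (\ref{eq-lower}) allows a saving of up to $d-1$. Our proof uses the fact that all $d$ empty pairs of a central vertex lie in different intervals, and it does not give a saving that grows with $d$.

\begin{question}
Can $qn+2m+d-\chi_{qk+m}(SG(n,k))$ be arbitrarily large?
\end{question}

For $d=2$ and $q\ge1$, the number $\chi_{qk+m}(SG(n,k))$ equals $qn+2m+1$ if $m\le k/150$, and equals $qn+2m+2$ if $m>k/2$. We have not tried to optimise the constant $150$.

\begin{question}
What is the largest $m$ for which $\chi_{k+m}(SG(2k+2,k))=2k+2m+3$?
\end{question}

Finally, the proof of Proposition \ref{prop-kneser} needs only a sequence with at most $2m$ colour changes. So a positive answer to the next question would prove Conjecture \ref{conj-stahl} for $n=2k+2$. The question resembles the conjecture of Leader and Long \cite{LL2014} on antipodal geodesics in the hypercube.

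\begin{question}
Suppose that in Lemma \ref{lem-path} complementary sets have different colours. Is there always a sequence $M_0,\ldots,M_h$ as in that lemma with only one colour change?
\end{question}

\end{document}
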